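\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^{n+1}_+}
\newcommand{\al}{\alpha}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{\textbf{A short proof of the Sun--Xiong classification theorem for higher order boundary conformally invariant problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Sun and Xiong that nonnegative solutions of a nonlinear Neumann problem for $\Delta^m$ on the half space are sums of a bubble and a polynomial. We test the equation against one explicit function, obtained from the classical Poisson kernel by applying a polynomial in $t\partial_t$. This gives an ordinary differential identity for the harmonic extension of the boundary trace, and Taylor's formula turns it into the integral equation classified by Chen--Li--Ou and Li. The argument is the same for all exponents, and it needs no Kelvin transform, B\^ocher theorem or integrability bootstrap. We also show that a clause of the original statement, on the signs of the individual coefficients of the polynomial, holds if and only if $m\le3$.
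\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Caffarelli--Gidas--Spruck \cite{CGS}, the equation $-\Delta u=u^{\frac{n+2}{n-2}}$ in $\R^n$, $n\ge3$, has only one positive solution up to translation and scaling, and no condition at infinity is needed for this. The same rigidity was found by Lin \cite{Lin} and Wei--Xu \cite{WX} for powers of the Laplacian, and by Chen--Li--Ou \cite{CLO} and Li \cite{Li04} for integral equations. The boundary version concerns harmonic functions on $\Hs=\R^n\times(0,\infty)$ with $-\pa_tu=u^{\frac{n+1}{n-1}}$ at $t=0$, and is due to Li--Zhu \cite{LZ} and Ou \cite{Ou}.

The fractional $Q$-curvatures of Graham--Zworski \cite{GZ} can be described through extension problems; see Caffarelli--Silvestre \cite{CS}, R.~Yang \cite{RY} and Case--Chang \cite{CC}. For the curvature of odd order $2m-1$, this led Sun and Xiong \cite{SX} to
\begin{equation}\label{eq:main}
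\begin{cases}
\Delta^m u=0 &\text{in }\Hs,\\
\pa_t\Delta^k u=0 &\text{on }\pa\Hs,\quad 0\le k\le m-2,\\
(-1)^m\pa_t\Delta^{m-1}u=u^p &\text{on }\pa\Hs.
\end{cases}
\end{equation}
Here and below $m\ge1$ is an integer,
\[
\al:=2m-1<n\qquad\text{and}\qquad 1<p\le\frac{n+\al}{n-\al}.
\]
The bubbles of this problem are the functions
\begin{equation}\label{eq:bubble}
U_{x_0,\lda}(x,t)=c(n,m)\int_{\R^n}\frac{t^{\al}}{(|x-y|^2+t^2)^{\frac{n+\al}2}}
\left(\frac{\lda}{1+\lda^2|y-x_0|^2}\right)^{\frac{n-\al}2}\ud y,
\end{equation}
with $x_0\in\R^n$ and $\lda\ge0$; the constant $c(n,m)>0$ is fixed in Section \ref{sec:proof}. Our aim is a short proof of their classification \cite[Theorem 1.1]{SX}.

\begin{thm}\label{thm:main}
Let $u\in C^{2m}(\overline{\Hs})$ be a nonnegative solution of \eqref{eq:main}. If $m$ is even, assume also that $u(X)=o(|X|^{2m-1})$ as $|X|\to\infty$.
\begin{itemize}
\item[(i)] There are $x_0\in\R^n$, $\lda\ge0$ and polynomials $P_{2k}$ with $\deg P_{2k}\le2m-2-2k$ such that
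\begin{equation}\label{eq:split}
u(x,t)=U_{x_0,\lda}(x,t)+\sum_{k=1}^{m-1}t^{2k}P_{2k}(x).
\end{equation}
\item[(ii)] If $p<\frac{n+\al}{n-\al}$, then $\lda=0$, so the bubble is absent.
\item[(iii)] Let $m\ge2$. The constant $P_{2m-2}$ is nonnegative. If $\lda=0$, then $P_2\ge0$. If $m=3$, then $\liminf_{|x|\to\infty}P_2(x)\ge0$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:sign}
The statement in the arXiv version of \cite{SX} says, for \emph{every} $k$, that $\liminf_{|x|\to\infty}P_{2k}\ge0$ in the critical case and that $P_{2k}\ge0$ in the subcritical case. For $m\le3$ this is contained in (iii). For each $m\ge4$ it is false: the function
\[
u=t^2(1-t^2)^2
\]
satisfies all the hypotheses for every $p$, its zero trace forces $\lda=0$, and $P_4=-2$. This clause is the only part of the statement that we have changed. The exact restriction on the $P_{2k}$ is that the right-hand side of \eqref{eq:split} be nonnegative; see Remark \ref{rem:converse}.
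\end{rem}

The difficulty in Theorem \ref{thm:main} is to show that the trace $f=u(\cdot,0)$ satisfies
\begin{equation}\label{eq:IE}
f(x)=\gamma\int_{\R^n}\frac{f(y)^p}{|x-y|^{n-\al}}\ud y\qquad\text{for all }x\in\R^n,
\end{equation}
with $\gamma=\gamma(n,m)>0$. Since $u$ may grow and there is no maximum principle, even the convergence of the integral is unclear. Sun and Xiong move infinity to the origin and study the resulting singularity. They use weak type bounds for two extension operators, a Liouville theorem on the half space, an iteration of integrability exponents, a separate ODE analysis for $p\le\frac n{n-\al}$, a polyharmonic B\^ocher theorem and a comparison of level sets. They then quote the known solutions of \eqref{eq:IE}. We quote the same result (Theorem \ref{thm:CLO}) and replace all the steps that precede it. Apart from that result we use only textbook facts.

The idea is to work with the \emph{harmonic} extensions $F$ of $f$ and $G$ of $f^p$, although $u$ itself is polyharmonic. A cutoff argument shows that the averages of $f$ and $f^p$ over large balls tend to zero. The operator
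\[
E=\prod_{j=1}^{m-1}\Big(1-\frac{t\pa_t}{2j-1}\Big)
\]
deletes the terms $t,t^3,\dots,t^{2m-3}$ from a Taylor expansion in $t$, and it sends harmonic functions to solutions of the first two lines of \eqref{eq:main}. Applied to a translate of the Poisson kernel, it yields a test function that decays just fast enough to be paired with $u$. Green's identity then reads
\[
-\kappa\,\pa_t^{\al}F=G,\qquad \kappa=\kappa(m)>0 .
\]
Because $G\ge0$, we can integrate $\al$ times from $t=\infty$ by monotone convergence. This gives \eqref{eq:IE} together with the convergence of its integral. The polynomial is identified last, when $f$ is already known, so no singularity has to be analyzed.

Several ingredients come from earlier work. The reduction to \eqref{eq:IE} as a goal, the even reflection, and the use of spherical means for odd $m$ are all in \cite{SX}. Iterated radial estimates appear in \cite{Lin,WX}, and the rescaled cutoff is the test function method of Mitidieri--Pohozaev \cite{MP}. Building polyharmonic functions from harmonic ones goes back to Almansi, and $h-t\pa_th$ is the classical formula for $m=2$. On the Fourier side, $E$ expresses the closed form of the Bessel function $K_{m-1/2}$, so Lemma \ref{lem:E} is an elementary version of known facts about higher order extensions; compare \cite{RY,CC}, Q.~Yang \cite{QY} and Cora--Musina \cite{CM}. The principle that decay of averages forces a Riesz representation is the ring condition of Caristi--D'Ambrosio--Mitidieri \cite{CDM}, which Ng\^o--Ye \cite{NY} combined with cutoff estimates. What we add is the use of the test function above, followed by Taylor's formula, to pass directly from \eqref{eq:main} to \eqref{eq:IE}.

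Finally, we mention the closest later work. Cao--Dai--Qin \cite{CDQ} and H.~Yang \cite{HY} derived \eqref{eq:IE} from the equation $(-\Delta)^{\al/2}f=f^p$ on $\R^n$. To apply their theorems here one would first have to obtain that equation from \eqref{eq:main}, and we do not use them. For $m=2$, Chen--Zhang \cite{CZ} treated other conformal boundary operators by means of biharmonic Poisson kernels, and Sun--Wang--Zhang \cite{SWZ} allowed an interior nonlinearity under finite volume assumptions. We know of no earlier proof of Theorem \ref{thm:main} for general $m$ besides that of \cite{SX}.

\medskip
\noindent\textbf{Notations:}

\smallskip
\begin{tabular}{ll}
$X=(x,t)$ & a point of $\R^n\times\R$\\
$B_R$, $D_R$ & the balls of radius $R$ about $0$ in $\R^{n+1}$ and in $\R^n$; $B_R^+=B_R\cap\Hs$\\
$\eta$ & a radial function in $C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$\\
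$\eta_R$ & $\eta(\cdot/R)$\\
$\cP$ & the Poisson kernel $c_nt|X|^{-n-1}$, where $\int_{\R^n}\cP(x,1)\ud x=1$\\
$\cP*g$ & the function $(x,t)\mapsto\int_{\R^n}\cP(x-y,t)g(y)\ud y$
\end{tabular}

\section{Preliminary}

\subsection{Green's identity and even reflection}

Let $\cN$ be the space of functions $v\in C^{2m}(\overline{\Hs})$ with $\pa_t\Delta^kv(\cdot,0)=0$ for $0\le k\le m-2$, and put $\cB v=(-1)^m\pa_t\Delta^{m-1}v(\cdot,0)$. Since $\pa_t\Delta^k=\sum_{j=0}^k\binom kj\Delta_x^{k-j}\pa_t^{2j+1}$, induction on $k$ gives
\begin{equation}\label{eq:odd}
v\in\cN\iff\pa_t^jv(\cdot,0)=0\ \text{ for all odd }j<\al,
\qquad\text{and then}\quad \cB v=(-1)^m\pa_t^\al v(\cdot,0).
\end{equation}
In particular, a smooth function that is even in $t$ lies in $\cN$ and is annihilated by $\cB$. As $\eta_R$ is even in $t$, the Leibniz rule shows that
\begin{equation}\label{eq:cut}
\eta_Rv\in\cN\quad\text{and}\quad\cB(\eta_Rv)=\eta_R\,\cB v\qquad\text{for }v\in\cN.
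\end{equation}

Suppose that $v,\phi\in\cN$, that $\Delta^mv=0$, and that $\phi$ has bounded support. In Green's identity
\[
\int_{\Hs}v\,\Delta^m\phi\ud X=\sum_{k=0}^{m-1}\int_{\{t=0\}}\big(\Delta^{m-1-k}\phi\;\pa_t\Delta^kv-\Delta^{m-1-k}v\;\pa_t\Delta^k\phi\big)\ud x
\]
only the term $k=m-1$ survives. Hence
\begin{equation}\label{eq:green}
\int_{\Hs}v\,(-\Delta)^m\phi\ud X=\int_{\{t=0\}}(\phi\,\cB v-v\,\cB\phi)\ud x.
\end{equation}
Taking $\phi(x,t)=\psi(x,t)+\psi(x,-t)$, we see that the even extension of $v$ satisfies
\begin{equation}\label{eq:reflect}
\int_{\R^{n+1}}v\,(-\Delta)^m\psi\ud X=2\int_{\{t=0\}}\psi\,\cB v\ud x\qquad\text{for all }\psi\in C_c^\infty(\R^{n+1}).
\end{equation}

\subsection{From harmonic to polyharmonic functions}

Write $E=q(t\pa_t)$, where $q(z)=\prod_{j=1}^{m-1}\big(1-\frac z{2j-1}\big)$; thus $E$ is the identity if $m=1$. Every factor of $q(\al)$ is negative, so $\kappa:=(-1)^{m-1}q(\al)>0$.

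\begin{lem}\label{lem:E}
If $h\in C^\infty(\overline{\Hs})$ is harmonic, then
\[
\Delta^m(Eh)=0,\qquad Eh\in\cN,\qquad Eh(\cdot,0)=h(\cdot,0),\qquad\cB(Eh)=-\kappa\,\pa_t^\al h(\cdot,0).
\]
Moreover, $E\cP=\beta\,t^\al|X|^{-n-\al}$ for a constant $\beta=\beta(n,m)>0$.
\end{lem}

\begin{proof}
We have $\Delta^{k+1}(t\pa_tw)=t\pa_t\Delta^{k+1}w+2(k+1)\pa_t^2\Delta^kw$. So each of the $m-1$ factors of $E$ maps $\ker\Delta^k$ into $\ker\Delta^{k+1}$, and $\Delta^m(Eh)=0$.

At $t=0$ we have $\pa_t^j(t\pa_tw)=j\,\pa_t^jw$, and therefore $\pa_t^j(Eh)=q(j)\,\pa_t^jh$. Since $q(0)=1$ and $q(j)=0$ for odd $j<\al$, the three boundary assertions follow from \eqref{eq:odd}.

For the last assertion, apply
\[
(a-t\pa_t)\frac{t^a}{|X|^{n+a}}=(n+a)\frac{t^{a+2}}{|X|^{n+a+2}}
\]
with $a=1,3,\dots,2m-3$ in turn.
\end{proof}

By homogeneity, and by the Leibniz rule applied to $t\cdot|X|^{-n-1}$, the Poisson kernel satisfies
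\begin{equation}\label{eq:kernel}
|\nabla^j\cP|\le C_j|X|^{-n-j}\quad\text{and}\quad|t^j\pa_t^j\cP|\le C_j\cP\qquad\text{in }\Hs,\quad j\ge0.
\end{equation}

\subsection{Solutions of the integral equation}

\begin{thm}[Chen--Li--Ou \cite{CLO}, Li \cite{Li04}]\label{thm:CLO}
Let $\gamma>0$, and let $f\ge0$ be a continuous solution of \eqref{eq:IE}. If $1<p<\frac{n+\al}{n-\al}$, then $f\equiv0$. If $p=\frac{n+\al}{n-\al}$, then
\begin{equation}\label{eq:trace}
f(x)=c_0\left(\frac{\lda}{1+\lda^2|x-x_0|^2}\right)^{\frac{n-\al}2}
\end{equation}
for some $\lda\ge0$ and $x_0\in\R^n$, where $c_0=c_0(n,\al,\gamma)>0$.
\end{thm}

These are Theorems 1.1 and 1.4 in the arXiv version of \cite{Li04}. They are stated there for positive solutions and $\gamma=1$. This suffices, because a solution $f\not\equiv0$ of \eqref{eq:IE} is positive, and $\gamma^{1/(p-1)}f$ solves the equation with $\gamma=1$.

\section{Integral equation for nonlinear boundary data}

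In this section $u$ satisfies the hypotheses of Theorem \ref{thm:main} and $f=u(\cdot,0)$. Thus $u\in\cN$, $\Delta^mu=0$ and $\cB u=f^p$. We shall prove:

\begin{prop}\label{prop:IE}
The trace $f$ satisfies \eqref{eq:IE} with a constant $\gamma=\gamma(n,m)>0$.
\end{prop}

The first lemma is the only place where the parity of $m$ matters.

\begin{lem}\label{lem:growth}
As $R\to\infty$,
\begin{equation}\label{eq:growth}
\int_{B_R^+}u\ud X=o(R^{n+2m})
\end{equation}
and
\begin{equation}\label{eq:means}
\int_{D_R}(f+f^p)\ud x=o(R^n).
\end{equation}
\end{lem}

\begin{proof}
For even $m$, \eqref{eq:growth} follows from the growth hypothesis. Let $m$ be odd, and extend $u$ evenly. By \eqref{eq:reflect}, $\Delta^mu\le0$ in the sense of distributions. Let $w$ be the spherical mean about $0$ of the mollification $\eta*u$ on $\R^{n+1}$. Then $w$ is smooth and radial, and $\Delta^mw\le0$. Every smooth radial function $z$ on $\R^{n+1}$ satisfies
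\[
z'(r)=r^{-n}\int_0^r\rho^n\Delta z(\rho)\ud\rho .
\]
This shows first that $\Delta^{m-1}w\le\Delta^{m-1}w(0)$, and then inductively that $\Delta^{m-1-j}w\le C(1+r)^{2j}$ for $0\le j\le m-1$. So $w\le C(1+r)^{2m-2}$. Since $u\ge0$,
\[
\|\eta\|_{L^1}\int_{B_R}u\ud X\le\int_{B_{R+2}}\eta*u\ud X=\int_{B_{R+2}}w\ud X=O(R^{n+2m-1}),
\]
which proves \eqref{eq:growth}.

For either parity, \eqref{eq:green} with $v=u$ and $\phi=\eta_R$ now gives
\[
\int_{D_R}f^p\ud x\le CR^{-2m}\int_{B_{2R}^+}u\ud X=o(R^n).
\]
The bound for $f$ follows by H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:key}
The Poisson integrals $F=\cP*f$ and $G=\cP*f^p$ are finite in $\Hs$. For every $x\in\R^n$ and $j\ge0$,
\begin{equation}\label{eq:decay}
t^j\pa_t^jF(x,t)\to0\qquad\text{as }t\to\infty.
\end{equation}
Furthermore,
\begin{equation}\label{eq:key}
-\kappa\,\pa_t^\al F=G\qquad\text{in }\Hs.
\end{equation}
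\end{lem}

\begin{proof}
Fix $x$, let $g$ be $f$ or $f^p$, and set $M(r)=r^{-n}\int_{|y-x|<r}g(y)\ud y$. By continuity of $g$ and \eqref{eq:means}, $M$ is bounded and tends to $0$ at infinity. By Tonelli's theorem,
\[
\cP*g(x,t)=(n+1)c_n\int_0^\infty\frac{\rho^{n+1}}{(1+\rho^2)^{\frac{n+3}2}}\,M(t\rho)\ud\rho .
\]
This is finite, and it tends to $0$ as $t\to\infty$ by dominated convergence. The second bound in \eqref{eq:kernel} allows us to differentiate $F$ in $t$ under the integral sign, and it gives $|t^j\pa_t^jF|\le C_jF$. This proves \eqref{eq:decay}.

Now fix $(y,s)\in\Hs$ and put
\[
h(x,t)=\cP(x-y,t+s),\qquad\phi=Eh .
\]
The function $h$ is harmonic and smooth on $\overline{\Hs}$. By Lemma \ref{lem:E}, $\phi\in\cN$, $\Delta^m\phi=0$, and
\[
\phi(x,0)=\cP(x-y,s),\qquad\cB\phi(x)=-\kappa\,(\pa_t^\al\cP)(x-y,s).
\]
Since $\phi$ is a linear combination of the functions $t^j\pa_t^jh$, the first bound in \eqref{eq:kernel} gives $\nabla^k\phi=O(|X|^{-n-k})$ at infinity for each $k$. Hence $\Delta^m(\eta_R\phi)$, which vanishes outside $B_{2R}^+\setminus B_R^+$, is uniformly $O(R^{-n-2m})$. From \eqref{eq:cut}, \eqref{eq:green} and \eqref{eq:growth} we obtain
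\[
\left|\int_{\{t=0\}}\eta_R\,(f^p\phi-f\,\cB\phi)\ud x\right|\le CR^{-n-2m}\int_{B_{2R}^+}u\ud X\longrightarrow0\qquad\text{as }R\to\infty.
\]
Both $f^p\phi(\cdot,0)$ and $f\,\cB\phi$ are integrable by the first paragraph. So the integral on the left tends to $G(y,s)+\kappa\,\pa_t^\al F(y,s)$, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IE}]
Fix $x$, and let $0<\va<T$. Since $\al$ is odd, Taylor's formula at $T$ and \eqref{eq:key} give
\[
F(x,\va)=\sum_{j=0}^{\al-1}\frac{(\va-T)^j}{j!}\,\pa_t^jF(x,T)+\frac1{\kappa(\al-1)!}\int_\va^T(s-\va)^{\al-1}G(x,s)\ud s .
\]
Let $T\to\infty$ and then $\va\to0$. The sum disappears by \eqref{eq:decay}, and $F(x,\va)\to f(x)$ because $f$ is continuous. As $G\ge0$, monotone convergence applies to the integral in both limits. Therefore
\begin{equation}\label{eq:taylor}
f(x)=\frac1{\kappa(\al-1)!}\int_0^\infty s^{\al-1}G(x,s)\ud s .
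\end{equation}
For $z\in\R^n\setminus\{0\}$, scaling gives
\[
\frac1{\kappa(\al-1)!}\int_0^\infty s^{\al-1}\cP(z,s)\ud s=\frac{\gamma}{|z|^{n-\al}},
\qquad
\gamma:=\frac{c_n}{\kappa(\al-1)!}\int_0^\infty\frac{s^\al\ud s}{(1+s^2)^{\frac{n+1}2}},
\]
and $\gamma$ is finite because $\al<n$. By Tonelli's theorem, \eqref{eq:taylor} is exactly \eqref{eq:IE}.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:IE} and Theorem \ref{thm:CLO}, $f$ has the form \eqref{eq:trace}, with $\lda=0$ if $p<\frac{n+\al}{n-\al}$. In particular $f$ is smooth and vanishes at infinity. Its harmonic extension $F$ is therefore smooth on $\overline{\Hs}$ and tends to $0$ as $|X|\to\infty$.

Put $U=EF=(E\cP)*f$. By the last assertion of Lemma \ref{lem:E}, $U$ is the bubble $U_{x_0,\lda}$ of \eqref{eq:bubble} with $c(n,m)=\beta c_0$, and $0\le U\le CF$. By the rest of that lemma, and by \eqref{eq:key} with $t\to0$,
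\begin{equation}\label{eq:U}
\Delta^mU=0,\qquad U\in\cN,\qquad U(\cdot,0)=f,\qquad\cB U=-\kappa\,\pa_t^\al F(\cdot,0)=f^p .
\end{equation}

Let $W$ be the even extension of $u-U$. Since $\cB(u-U)=0$, \eqref{eq:reflect} shows that $\Delta^mW=0$ in the sense of distributions on all of $\R^{n+1}$. By \eqref{eq:growth} and the boundedness of $U$,
\[
\int_{B_R}|W|\ud X=o(R^{n+2m}).
\]
So $W$ is a tempered distribution whose Fourier transform is supported at the origin, that is, a polynomial. For a nonzero polynomial of degree $d$ the last integral is comparable to $R^{n+1+d}$ for large $R$, hence $\deg W\le2m-2$. As $W$ is even in $t$ and $W(\cdot,0)=0$, we have
\[
W(x,t)=\sum_{k=1}^{m-1}t^{2k}P_{2k}(x),\qquad\deg P_{2k}\le2m-2-2k .
\]
This proves (i) and (ii).

For (iii), note that $W\ge-U$ in $\Hs$, so $\liminf_{|X|\to\infty}W\ge0$. Letting $t\to\infty$ with $x$ fixed gives $P_{2m-2}\ge0$. If $\lda=0$, then $P_2(x)=\lim_{t\to0}t^{-2}u(x,t)\ge0$. If $m=3$, then $P_4$ is a constant, and letting $|x|\to\infty$ with $t>0$ fixed gives $\liminf_{|x|\to\infty}P_2(x)\ge-t^2P_4$. Sending $t\to0$ finishes the proof.
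\end{proof}

\begin{rem}\label{rem:converse}
Conversely, every nonnegative function of the form described in (i) and (ii) satisfies the hypotheses of Theorem \ref{thm:main}. The growth condition is clear. The polynomial part is even in $t$, vanishes at $t=0$ and has degree less than $2m$, so it contributes nothing to \eqref{eq:main}. For the bubble, the function \eqref{eq:trace} solves \eqref{eq:IE} with the critical exponent (Lieb \cite{Lieb}), and so it satisfies \eqref{eq:taylor}. The semigroup property of $\cP$ then gives
\[
F(x,t)=\frac1{\kappa(\al-1)!}\int_t^\infty(s-t)^{\al-1}G(x,s)\ud s .
\]
Differentiating $\al$ times yields \eqref{eq:key}, and hence \eqref{eq:U}.
\end{rem}

\begin{rem}
For even $m$, the pointwise growth hypothesis was used only through \eqref{eq:growth}, so it can be replaced by that weaker condition. The upper bound on $p$ was used only in Theorem \ref{thm:CLO}, so Proposition \ref{prop:IE} holds for every $p>1$.
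\end{rem}

\end{document}
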